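\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Z}{\mathbb Z}
\title{On the minimum distance and the field size of cyclic codes of typical length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification (2020)}. 94B15, 94B65, 11N37, 11R45}}

\begin{abstract}
\noindent We consider the largest minimum distance of a cyclic code of length $n$ and
given rate over $\F_q$. For a typical $n$ and a typical large prime $q$ we show that it
equals $n^{1-(\log\log n)^{-A}}$, where $A$ has an explicit limiting distribution.
Under the Generalized Riemann Hypothesis (GRH) the corresponding upper bound holds for
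every fixed $q$. We also prove under GRH that, for almost all $n$, a good cyclic code
of length $n$ needs a field with at least $(\log n)^{(e^{-\gamma}-o(1))\log\log\log n}$
elements.
\end{abstract}

\section{Introduction}
Let $q$ be a prime power. A {\it cyclic code} of length $n$ over $\F_q$ is a linear
space of functions $\Z/n\Z\to\F_q$ that is closed under translation. We denote its
dimension by $k$. Its {\it minimum distance} $d$ is the least size of the support of
one of its non-zero elements. For $0<R<1$ we let $D_q(n,R)$ be the largest minimum
distance of such a code with $k\ge Rn$. A sequence of codes is {\it good} if $n$ tends
to infinity while $k/n$ and $d/n$ stay bounded away from zero.

Assmus, Mattson and Turyn \cite{AMT} asked in 1966 whether there are good cyclic codes
over a fixed field, cf. \cite[Research Problem 9.2]{MS}. Primitive BCH codes are not
good \cite{LW}, although at a fixed rate their distance has order $n/\log n$
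\cite{Berlekamp}. Berlekamp and Justesen \cite{BJ} did somewhat better for other
special lengths. Berman \cite{Berman} and Castagnoli \cite{Castagnoli} ruled out
lengths composed of finitely many primes. Further special families were treated by
Mart\'{\i}nez-P\'erez and Willems \cite{MW} and by Xiong \cite{Xiong}. On the other
hand, Evra, Kowalski and Lubotzky \cite{EKL} gave heuristic evidence that good cyclic
codes of prime length exist.

If the field may vary, then good cyclic codes exist for every length, since
Reed--Solomon codes are available when $q\equiv 1\pmod n$. Moreover, if $n$ is prime
and the characteristic is large enough, then every cyclic code of length $n$ has
$d=n-k+1$ \cite{AM}. Two questions thus arise for a given length. How large must the
field be before a good cyclic code exists? And how good are the best cyclic codes over
a typical large field? For typical $n$ we prove a lower bound in the first question and
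answer the second.

Throughout, $p$ and $r$ denote primes and $\gamma$ denotes Euler's constant. `Almost
all' refers to natural density, and $n\ge16$ whenever iterated logarithms of $n$ occur.
Our first result concerns all small fields simultaneously.

\begin{Thm}\label{main1} {\rm (GRH)}.
Let $0<R<1$ and $0<\theta<1$. Put $\kappa=(1-\theta)e^{-\gamma}$ and let
$0<\lambda<\kappa$. The number of $n\le x$ for which
$$D_q(n,R)\ge n\exp\bigl(-(\log n)^{\theta}\bigr)$$
holds for at least one prime power $q\le(\log n)^{\lambda\log\log\log n}$ is at most
$$x(\log x)^{-I(\lambda)+o(1)},\qquad\text{where }
I(\lambda)=\kappa-\lambda-\lambda\log(\kappa/\lambda)>0.$$
\end{Thm}

On letting $\theta$ tend to $0$, and $\lambda$ to $\kappa$ or to $0$, we obtain:

\begin{Cor} {\rm (GRH)}.
Let $0<\epsilon<1/2$. Let $q(n)$ be the size of the smallest field over which there is
a cyclic code of length $n$ with $k\ge\epsilon n$ and $d\ge\epsilon n$. For every
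$\lambda<e^{-\gamma}=0.5614\dots$ and almost all $n$ we have
$$q(n)>(\log n)^{\lambda\log\log\log n}.$$
For fixed $K$, at most $x(\log x)^{-e^{-\gamma}+o(1)}$ integers $n\le x$ satisfy
$q(n)\le(\log n)^K$.
\end{Cor}

The answer to the second question involves a random product. For even $s\ge2$ put
$$\nu(s)=\frac{2e^{-\gamma}C_2}{s}\prod_{r|s,\ r>2}\frac{r-1}{r-2},\qquad
\text{where } C_2=\prod_{r>2}\Bigl(1-\frac1{(r-1)^2}\Bigr).$$
Given $A>0$, let $N_2,N_4,N_6,\dots$ be independent Poisson variables, with $N_s$ of
mean $A\nu(s)$. Put
$$X_A=\prod_{s\text{ even}}\Bigl(1-\frac1s\Bigr)^{N_s},\qquad
F_R(A)={\rm Prob}(X_A<R).$$
We shall see that $F_R$ is a continuous distribution function on $(0,\infty)$.

\begin{Thm}\label{main2}
Let $0<R<1$ and $A>0$. Let $\delta(n)$ be the density of the set of primes $q$ for
which
\begin{equation}\label{event}
D_q(n,R)\le n^{1-(\log\log n)^{-A}}.
\end{equation}
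For every $0<\epsilon<1/2$, the integers $n$ with $\delta(n)>1-\epsilon$ have density
$F_R(A)$, and those with $\delta(n)<\epsilon$ have density $1-F_R(A)$.
\end{Thm}

This theorem is unconditional. For an individual field we can prove one half of it.

\begin{Thm}\label{main3} {\rm (GRH)}.
Let $q$ be a fixed prime power, $0<R<1$ and $A>0$. The set of $n$ satisfying
{\rm(\ref{event})} has lower density at least $F_R(A)$.
\end{Thm}

In Section \ref{explicit} we show that $1-F_R(A)$ decays exponentially in $A$. Hence,
under GRH, for fixed $q$ and almost all $n$ every cyclic code of rate at least $R$ has
$d\le n\exp(-(\log n)^{1-o(1)})$. This is far below the distance of the primitive BCH
codes. Our results do not decide the question of Assmus, Mattson and Turyn itself,
since a sparse set of lengths, such as the primes, might still carry good codes.

The upper bounds come from a dimension count among the codewords that are invariant
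under certain multipliers (Proposition \ref{upper}). The count succeeds when $n$ has
several large prime factors $p$ modulo which $q^{\varphi(n/p)}$ has small index. GRH
enters only in Lemma \ref{index}, where we need it for the Dedekind zeta functions of
the fields $\mathbb Q(\zeta_r,g^{1/r})$ with $g$ and $r$ prime. Proofs of this
hypothesis have recently been announced, see \cite{Liu} and the references there. We do
not rely on them.

\section{Preliminaries}
From now on $x$ is large, and
$$L=\log\log x,\qquad y=L(\log L)^2.$$
If $p\nmid a$, the {\it index} $i_a(p)$ is the index in $(\Z/p\Z)^*$ of the subgroup
generated by $a$. By the Brun--Titchmarsh inequality and partial summation,
\begin{equation}\label{BT}
\sum_{\substack{p\le x\\ p\equiv1\,({\rm mod}\,b)}}\frac1p\ll\frac{L}{\varphi(b)},\qquad
\sum_{\substack{z<p\le x\\ p\equiv1\,({\rm mod}\,b)}}\frac1p
\ll\frac1{\varphi(b)}\Bigl(1+\log\frac{\log x}{\log z}\Bigr).
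\end{equation}
The first estimate is uniform in $b\ge1$ and the second in $b\le\sqrt z$.

Let $E$ be a set of primes $\le x$, and let $\omega_E(n)$ be the number of its members
dividing $n$. For $0<v\le1$, applying \cite[Theorem 01]{HT} to $v^{\omega_E(n)}$ gives
\begin{equation}\label{few}
\#\{n\le x:\omega_E(n)\le J\}\ll x\,v^{-J}\exp\Bigl(-(1-v)\sum_{p\in E}\frac1p\Bigr),
\end{equation}
with an absolute implied constant.

\subsection{The spectrum of a cyclic code}\label{spectrum}
Let $g$ be the characteristic of $\F_q$, let $\Fb$ be an algebraic closure, and let
$\mu_m$ be the group of $m$th roots of unity in $\Fb$. Write $n=g^fn'$ with
$g\nmid n'$. A cyclic code $C$ and its $\Fb$-span $\overline C$ have the same dimension
and the same minimum distance, since both numbers are determined by ranks of matrices
over $\F_q$. The {\it spectrum} of $C$ is the set $T$ of those $\beta\in\mu_{n'}$ for
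which the function $j\mapsto\beta^j$ lies in $\overline C$. It is stable under
$\beta\mapsto\beta^q$.

On the space of all functions $\Z/n\Z\to\Fb$, translation by $1$ has characteristic
polynomial $(X^{n'}-1)^{g^f}$. Its eigenvalues on $\overline C$ are exactly the
elements of $T$. Therefore
\begin{equation}\label{rate}
k/n\le|T|/n'.
\end{equation}
Conversely, suppose that $g\nmid n$ and that $T\subseteq\mu_n$ is stable under
$\beta\mapsto\beta^q$. Then the functions $j\mapsto\beta^j$, $\beta\in T$, form a basis
of $\overline C$ for a cyclic code $C$ over $\F_q$.

In this case the minimum distance is determined by which minors of the matrix
$(\zeta^{ij})_{i,j\bmod n}$ vanish, where $\zeta$ generates $\mu_n$. For all primes $q$
that are large in terms of $n$, these are the same minors as over $\mathbb C$. For such
$q$ the number $D_q(n,R)$ thus depends only on $q\bmod n$. In particular $\delta(n)$
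exists, and it is a proportion of the reduced residue classes mod $n$.

If $n=p$ is prime, then no minor vanishes over $\mathbb C$, by a theorem of Chebotarev
(see \cite{SL}). This gives the following known fact, cf. \cite{AM}.

\begin{Lem}\label{mds}
Let $q$ be a prime that is large in terms of $p$, and let $B\subseteq\mu_p$. Every
non-zero linear combination of the functions $j\mapsto\beta^j$, $\beta\in B$, is
non-zero at $p-|B|+1$ or more points of $\Z/p\Z$.
\end{Lem}

\subsection{Large prime factors of the index}
The next lemma is Hooley's argument \cite{Hooley}, with attention to uniformity in the
base. Similar uniform bounds for the index are in Moree \cite[Section 2.3]{Moree} and
in Kurlberg and Pomerance \cite{KP}.

\begin{Lem}\label{index} {\rm (GRH)}.
Let $g$ be a prime and $\max(g,16)\le z<x$. Let $E_g$ be the set of primes $z<p\le x$
for which $i_g(p)$ has a prime factor exceeding $y$. Then
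$$\sum_{p\in E_g}\frac1p\ll\frac Ly+\frac{\log\log z}{\log z},$$
with an absolute implied constant.
\end{Lem}
{\it Proof}. Let $u\ge z$. We count the primes $p\le u$, $p\ne g$, such that $r|i_g(p)$
for some $r>y$, distinguishing three ranges of $r$.

Such a $p$ splits completely in $\mathbb Q(\zeta_r,g^{1/r})$. This field has degree
$r(r-1)$ and is ramified only at $g$ and $r$. The Chebotarev theorem under GRH, together
with the standard discriminant bound (see \cite[Th\'eor\`eme 4 and Proposition
6]{Serre}), shows that the number of primes $p\le u$ splitting completely in it is
$$\frac{{\rm Li}(u)}{r(r-1)}+O\bigl(\sqrt u\log(gru)\bigr).$$
So the range $y<r\le\sqrt u/\log^3u$ contributes $O(u/(y\log u)+u/\log^2u)$.

By the Brun--Titchmarsh inequality and Mertens' theorem, the range
$\sqrt u/\log^3u<r\le\sqrt u\log^2u$ contributes $O(u\log\log u/\log^2u)$.

If $r>\sqrt u\log^2u$, then $p$ divides the product of the numbers $g^m-1$ with
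$m\le\sqrt u/\log^2u$. As $g\le u$, this product has $O(u/\log^3u)$ prime factors.

The total is $O(u/(y\log u)+u\log\log u/\log^2u)$, and partial summation completes the
proof. \qed\\

If $q=g^e$, then $i_q(p)$ divides $e\,i_g(p)$. Hence, if $e\le y$ and the prime
$z<p\le x$ is not in $E_g$, then $i_q(p)$ has no prime factor exceeding $y$.

\subsection{Small prime factors of $p-1$}
Let $s_w(p)$ be the largest divisor of $p-1$ having no prime factor exceeding $w$.
Erd\H{o}s, Pomerance and Schmutz \cite{EPS} sort the prime factors $p$ of $n$ by the
small prime factors of $p-1$ in their study of Carmichael's function, and we do the
same.

The function $\prod_{r|m,\,r>2}(r-1)/(r-2)$ has mean value
$\prod_{r>2}(1+1/(r(r-2)))=1/C_2$. Hence
\begin{equation}\label{nusum}
\sum_{s\le S,\ s\text{ even}}\nu(s)\sim e^{-\gamma}\log S\qquad(S\to\infty).
\end{equation}

\begin{Lem}\label{smooth}
As $w\to\infty$ we have, uniformly for even $s\le w$ and $\exp(w^2)\le z<x$,
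$$\sum_{\substack{z<p\le x\\ s_w(p)=s}}\frac1p
=(1+o(1))\frac{\nu(s)}{\log w}\log\frac{\log x}{\log z}+O\Bigl(\frac1{\log^2z}\Bigr).$$
\end{Lem}
{\it Proof}. Let $u\ge z$. The number of $p\le u$ with $s_w(p)=s$ is
$\sum_b\mu(b)\pi(u;sb,1)$, where $b$ runs over the divisors of $\prod_{r\le w}r$. The
moduli $sb$ are distinct and at most $w4^w\le u^{1/3}$. By the Bombieri--Vinogradov
theorem the number in question is
$${\rm Li}(u)\sum_b\frac{\mu(b)}{\varphi(sb)}+O\Bigl(\frac u{\log^3u}\Bigr)
=\frac{{\rm Li}(u)}s\prod_{r\le w,\ r\nmid s}\Bigl(1-\frac1{r-1}\Bigr)
+O\Bigl(\frac u{\log^3u}\Bigr).$$
Mertens' theorem gives $\prod_{2<r\le w}(1-1/(r-1))\sim2e^{-\gamma}C_2/\log w$. Now
apply partial summation. \qed

\begin{Lem}\label{cont}
The product $X_A$ converges almost surely to a positive limit, and its distribution has
no atoms. The function $F_R$ is continuous and non-decreasing.
\end{Lem}
{\it Proof}. By (\ref{nusum}) the series $\sum\nu(s)/s$ converges. So the variable
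$-\log X_A=\sum_sN_s\log(s/(s-1))$ has mean $O(A)$ and is almost surely finite. It is
infinitely divisible, and its L\'evy measure has total mass $A\sum\nu(s)=\infty$. Such a
distribution has no atoms \cite[Theorem 27.4]{Sato}.

For $A'>A$, the variable $X_{A'}$ is distributed as the product of $X_A$ and an
independent copy of $X_{A'-A}$. Thus $F_R$ is non-decreasing, and the law of $X_A$ is
weakly continuous in $A$. Since there are no atoms, $F_R$ is continuous. \qed

\begin{Lem}\label{poisson}
Fix $A>0$. Let $z=x^{L^{-A}}$ and $w=L^{1+o(1)}$. If $n$ is chosen uniformly from
$[1,x]$, then
$$X(n;w,z)=\prod_{p|n,\ p>z}\Bigl(1-\frac1{s_w(p)}\Bigr)$$
converges in distribution to $X_A$ as $x\to\infty$.
\end{Lem}
{\it Proof}. Fix $S$. For even $s\le S$, Lemma \ref{smooth} shows that the sum of $1/p$
over $z<p\le x$ with $s_w(p)=s$ tends to $A\nu(s)$. It also shows that the primes
$p>x^{1/\log L}$ contribute $o(1)$ to this sum. These divide only $o(x)$ integers
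$n\le x$, so we may discard them.

For fixed $j$ there are $x^{o(1)}$ tuples of distinct remaining primes $p_1,\dots,p_j$.
Each product divides $n$ with probability $1/(p_1\cdots p_j)+O(1/x)$. So the mixed
factorial moments of the numbers of remaining primes $p|n$ with $s_w(p)=s$, for
$s\le S$, tend to those of the $N_s$. These numbers therefore converge jointly in
distribution to $(N_s)_{s\le S}$.

By Lemma \ref{smooth}, the primes with $s_w(p)>S$ contribute
$$\ll_A\sum_{s>S}\frac{\nu(s)}s+\frac{\log L}w+o(1)$$
to the mean of $-\log X(n;w,z)$. The result follows on letting $S\to\infty$. \qed

\subsection{Isolated prime factors}
We call a prime factor $p$ of $n$ {\it isolated} if $p^2\nmid n$ and no prime $r>y$
divides both $p-1$ and $\varphi(n/p)$. Put
$$h(n)=\sum_{p|n}\ \sum_{r|p(p-1),\ r>y}\frac1r.$$

\begin{Lem}\label{isolated}
{\rm i)} Fix $A>0$ and let $z=x^{L^{-A}}$. For all but $o(x)$ integers $n\le x$, every
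prime factor $p>z$ of $n$ is isolated and $h(n)\le1/\log L$.\\
{\rm ii)} Fix $\eta>0$. All but $O(x/\log x)$ integers $n\le x$ have at most $\eta L$
prime factors $p>\log x$ that are not isolated.
\end{Lem}
{\it Proof}. i) Only $O(x/z)$ integers $n\le x$ are divisible by $p^2$ for some $p>z$.
For the other $n$, if $p>z$ is not isolated, then some $r>y$ divides $p-1$, and $n$ is
divisible by $pr^2$ or by $pp'$ for a prime $p'\ne p$ with $p'\equiv1\pmod r$. By
(\ref{BT}) the number of such $n$ is
$$\ll_A x\sum_{y<r\le\sqrt z}\frac{L\log L}{r^2}+x\sum_{r>\sqrt z}\frac{L^2}{r^2}
\ll\frac x{\log L}.$$
Again by (\ref{BT}), the mean of $h(n)$ over $n\le x$ is $O(L/y)=O((\log L)^{-2})$. This
gives the assertion about $h$.

ii) We first show that, for fixed $\epsilon>0$, only $O(x/\log x)$ integers $n\le x$
have $h(n)>\epsilon$. Since $e^t\le1+2t$ for $0\le t\le1$, we have
$$e^{yh(p)}\le e\prod_{r|p-1,\ r>y}\Bigl(1+\frac{2y}r\Bigr).$$
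Expanding the product and using (\ref{BT}), we get
$$\sum_{p\le x}\frac{e^{yh(p)}}{p-1}\ll L\prod_{r>y}\Bigl(1+\frac{2y}{r(r-1)}\Bigr)\ll L.$$
The number of $n\le x$ with $h(n)>\epsilon$ is therefore at most
$$xe^{-\epsilon y}\sum_{n\le x}\frac{e^{yh(n)}}n
\le xe^{-\epsilon y}\prod_{p\le x}\Bigl(1+\frac{e^{yh(p)}}{p-1}\Bigr)
\le xe^{-\epsilon y+O(L)}\ll\frac x{\log x}.$$
We discard these $n$, and also those divisible by $p^2$ for some $p>\log x$.

Call two distinct primes $p$ and $p'$ {\it linked} if some $r>y$ divides both $p(p-1)$
and $p'(p'-1)$. A prime factor $p>\log x$ of $n$ that is not isolated is linked to
another prime factor of $n$. Take a spanning forest of the graph of links on the prime
factors of $n$, and colour it properly with two colours.

Suppose that more than $\eta L$ prime factors $p>\log x$ are not isolated. Then
$j=\lceil\eta L/2\rceil$ of them have the same colour. So $n=mp_1\cdots p_j$, where
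each $p_i$ is linked to a prime factor of $m$, and $h(m)\le\epsilon$. By (\ref{BT}), the
sum of $1/p$ over the primes $p\le x$ linked to a prime factor of $m$ is at most
$cLh(m)$, with $c$ absolute. The number of such $n$ is thus at most
$$x\sum_{m\le x}\frac1m\,\frac{(cL\epsilon)^j}{j!}
\le x(1+\log x)\Bigl(\frac{2ec\epsilon}\eta\Bigr)^j.$$
On choosing $\epsilon$ with $2ec\epsilon/\eta=e^{-4/\eta}$, this is $O(x/\log x)$. \qed

\section{Two bounds for the minimum distance}
It is a familiar device to look for words of small weight among those fixed by
multipliers, see e.g. \cite{AS}. Here we use multipliers that each act on a single prime
factor of $n$.

\begin{Prop}\label{upper}
Let $P$ be a set of primes $p\nmid q$, each dividing $n$ exactly once. For $p\in P$ let
$t_p$ be the index of $q^{\varphi(n/p)}$ modulo $p$, and put $\sigma=\sum_{p\in P}1/p$.
If a cyclic code of length $n$ over $\F_q$ satisfies
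$$\frac kn>\sigma+\prod_{p\in P}\Bigl(1-\frac1{t_p}\Bigr),$$
then $d\le2\sigma n$.
\end{Prop}
{\it Proof}. We use the notation of Section \ref{spectrum} and write
$\mu_{n'}=\mu_{n_0}\times\prod_{p\in P}\mu_p$. Let $H_p\subseteq(\Z/p\Z)^*$ be generated
by $q^{\varphi(n/p)}$. Since $q^{\varphi(n/p)}\equiv1\pmod{n'/p}$, the spectrum $T$ is
stable under $H_p$ acting on the factor $\mu_p$ alone. Let $Y_p$ be the set of the $t_p$
orbits of $H_p$ on $\mu_p\setminus\{1\}$, and put $Y=\prod_pY_p$. We regard the elements
of $Y$ as cells, all of the same size, which partition $\prod_p(\mu_p\setminus\{1\})$.

By (\ref{rate}) there is an $\alpha\in\mu_{n_0}$ for which
$T_\alpha=\{\beta\in\prod_p\mu_p:\alpha\beta\in T\}$ has at least $(k/n)\prod_pp$
elements. At most $\sigma\prod_pp$ of them have a coordinate equal to $1$. The others
form the union of a set $U\subseteq Y$ of cells, and there are more than
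$\prod_p(p-1)(1-1/t_p)$ of them. Hence
$$|U|>\prod_p(t_p-1).$$

Let $W_p$ be the space of functions $Y\to\Fb$ that do not depend on the coordinate in
$Y_p$, and let $W=\sum_pW_p$. The quotient $\Fb^Y/W$ is the tensor product of the spaces
$\Fb^{Y_p}/\{\text{constants}\}$, so it has dimension $\prod_p(t_p-1)$. Consequently
there is a non-zero $\phi=\sum_p\phi_p$, with $\phi_p\in W_p$, that is supported on $U$.
View it as a function on $\prod_p(\mu_p\setminus\{1\})$ and put
$$c(j)=\alpha^j\sum_\beta\phi(\beta)\prod_{p\in P}(1-\beta_p)\beta_p^{\,j}.$$
This function lies in $\overline C$. It is non-zero by the linear independence of
characters.

In the contribution of $\phi_p$ to $c(j)$ we can sum over $\beta_p$ first. This produces
the factor
$$\sum_{\beta_p\in\mu_p\setminus\{1\}}(1-\beta_p)\beta_p^{\,j}
=\sum_{\beta_p\in\mu_p}\bigl(\beta_p^{\,j}-\beta_p^{\,j+1}\bigr),$$
which vanishes unless $j\equiv0$ or $-1\pmod p$. The support of $c$ thus has at most
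$\sum_p2n/p$ elements. \qed\\

Note that $t_p$ divides both $p-1$ and $i_q(p)\varphi(n/p)$. Therefore
\begin{equation}\label{tp}
t_p\,|\,s_y(p)\quad\text{if $p$ is isolated and $i_q(p)$ has no prime factor exceeding $y$.}
\end{equation}

The lower bound is a variant of the cyclic product codes of Burton and Weldon \cite{BW}
and of the concatenation in \cite{BJ}.

\begin{Prop}\label{lower}
Let $n=n_0n_1$, where $n_1$ is odd, squarefree and coprime to $n_0$. Let $v$ be a
squarefree divisor of $n_0$, let $M$ be even and let $0<\rho<1/2$. Let $q$ be a prime,
large in terms of $n$, whose order modulo $v$ is divisible by $M$. Then there is a
cyclic code of length $n$ over $\F_q$ with
$$\frac kn\ge\frac{\varphi(v)}v\prod_{p|n_1}\Bigl(1-\rho-\frac1{(M,p-1)}\Bigr)
\qquad\text{and}\qquad d\ge\prod_{p|n_1}\rho p.$$
\end{Prop}
{\it Proof}. For $p|n_1$ put $u_p=(M,p-1)$. The group of $M$th powers in $(\Z/p\Z)^*$
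has $u_p$ orbits on $\mu_p\setminus\{1\}$. Let $B_p$ be $\mu_p$ with
$\lceil\rho u_p\rceil$ of these orbits removed. Then
$$|B_p|\ge p(1-\rho-1/u_p)\qquad\text{and}\qquad p-|B_p|+1\ge\rho p.$$
The set $B=\prod_pB_p\subseteq\mu_{n_1}$ is stable under $\beta\mapsto\beta^{q^M}$.

At least $n_0\varphi(v)/v$ elements of $\mu_{n_0}$ have order divisible by $v$. They
fall into orbits under $\alpha\mapsto\alpha^q$, and the length of each orbit is a
multiple of $M$. Choose one $\alpha$ in each orbit, and let $T$ be the union of all the
sets $\{\alpha^{q^i}\}\times B^{q^i}$, $i\ge0$. Then $T$ is stable under taking $q$th
powers, and its fibre over $\alpha^{q^i}$ is exactly $B^{q^i}$. The code with spectrum
$T$ has the required dimension.

Identify $\Z/n\Z$ with $\Z/n_0\Z\times\Z/n_1\Z$. A non-zero word of $\overline C$ has
the form
$$c(j_0,j_1)=\sum_{\xi\in\mu_{n_0}}\xi^{j_0}c_\xi(j_1),$$
with some $c_\xi\ne0$. This $c_\xi$ lies in the tensor product of the codes over $\Fb$
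spanned by the characters in $B_p^{q^i}$, for some $i$. Minimum distances multiply in a
tensor product. So by Lemma \ref{mds} we have $c_\xi(j_1)\ne0$ for at least
$\prod_p\rho p$ values of $j_1$. For each of these values, $c(j_0,j_1)\ne0$ for some
$j_0$. \qed

\section{Proof of the main results}
{\it Proof of Theorem} \ref{main1}. Fix $\eta>0$ with $\lambda+3\eta<\kappa$, and put
$$z=\exp\bigl(2(\log x)^\theta\bigr),\qquad Q=\exp(\lambda L\log L).$$
Every $q$ under consideration satisfies $q\le Q<z$. Let $E$ be the set of primes
$z<p\le x$ with $s_y(p)\le L/\log L$. By Lemma \ref{smooth} and (\ref{nusum}),
$$\sum_{p\in E}\frac1p=(\kappa+o(1))L.$$
We remove three sets of integers $n\le x$.

i) Those with $\omega_E(n)\le(\lambda+3\eta)L$. By (\ref{few}) with
$v=(\lambda+3\eta)/\kappa$, there are at most $x(\log x)^{-I(\lambda+3\eta)+o(1)}$ of
them.

ii) Those having more than $\eta L$ prime factors $p>z$ that are not isolated. By Lemma
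\ref{isolated} there are $O(x/\log x)$ of them.

iii) Those with $\omega_{E_g}(n)\ge(\lambda+\eta)L$ for some prime $g\le Q$. By Lemma
\ref{index} we have $\sum_{p\in E_g}1/p\le1$ for all these $g$, once $x$ is large. The
number of such $n$ is therefore at most
$$\frac{Qx}{\lceil(\lambda+\eta)L\rceil!}=x\exp\bigl(-(\eta+o(1))L\log L\bigr)
\ll\frac x{\log x}.$$

Let $n$ be any remaining integer and let $q=g^e\le Q$. Then $e\le y$. We can choose a
set $P$ of $\lceil\eta L\rceil$ isolated prime factors of $n$ that lie in
$E\setminus E_g$. By the remark after Lemma \ref{index} and by (\ref{tp}), each $p\in P$
has $t_p\le L/\log L$. Hence
$$\prod_{p\in P}\Bigl(1-\frac1{t_p}\Bigr)\le L^{-\eta}\qquad\text{and}\qquad
\sigma\le\frac Lz.$$
For large $x$ the sum of these two quantities is less than $R$. Proposition \ref{upper}
then gives
$$D_q(n,R)\le\frac{2Ln}z<n\exp\bigl(-(\log n)^\theta\bigr).$$
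Since $I$ is continuous and $I(\lambda)<1$, the theorem follows on letting $\eta\to0$.
\qed\\

\noindent{\it Proof of Theorems {\rm\ref{main2}} and {\rm\ref{main3}}}. We may restrict
to $\sqrt x<n\le x$.

We start with the upper bounds. Fix $0<A'<A$, put $z=x^{L^{-A'}}$, and let $P$ be the
set of all prime factors $p>z$ of $n$. Then $|P|\le L^{A'}$ and $\sigma\le L^{A'}/z$.
So for large $x$ we have $2\sigma n\le n^{1-(\log\log n)^{-A}}$. By Lemmas \ref{cont},
\ref{poisson} and \ref{isolated}, there are $(F_R(A')+o(1))x$ integers $n$ for which
$$X(n;y,z)<R-\sigma,\qquad h(n)\le1/\log L,$$
and every $p\in P$ is isolated. For these $n$, Proposition \ref{upper} and (\ref{tp})
show that (\ref{event}) holds as soon as
\begin{equation}\label{cond}
\text{for all $p\in P$ we have $p\nmid q$, and $i_q(p)$ has no prime factor exceeding $y$.}
\end{equation}

If $r|p-1$, then a proportion $1/r$ of the reduced classes $q\bmod n$ satisfies
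$r|i_q(p)$. So (\ref{cond}) fails for a proportion at most $h(n)$ of these classes, and
$\delta(n)\ge1-1/\log L$. If instead $q$ is fixed and GRH holds, then by Lemma
\ref{index} and the remark after it, (\ref{cond}) fails for only $o(x)$ integers
$n\le x$. Let $A'$ tend to $A$ and use the continuity of $F_R$. This proves Theorem
\ref{main3}. It also shows that the $n$ with $\delta(n)>1-\epsilon$ have lower density at
least $F_R(A)$.

It remains to show that the $n$ with $\delta(n)<\epsilon$ have lower density at least
$1-F_R(A)$. Fix $A'>A$ and put $z=x^{L^{-A'}}$ and $w=L/(\log L)^2$. Let $M$ be the
least common multiple of the positive integers up to $w$. Write $n=n_0n_1$, where $n_0$
is composed of primes $\le z$ and $n_1$ of primes $>z$. Let $v$ be the product of the
primes $p|n$ with $\log x<p\le z$. There are at most $(\log x)/L$ of these, so
$\varphi(v)/v\ge1-1/L$. We claim that all but $o(x)$ integers $n$ have the following
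properties:
\begin{itemize}
\item[a)] $n_1$ is squarefree and has at most $(\log L)^2$ prime factors;
\item[b)] $\log n_0\le\log z\log L$;
\item[c)] for every prime power $b\le w$, more than $(\log L)^2/2$ prime factors of $v$
are $\equiv1\pmod b$.
\end{itemize}
Properties a) and b) hold because $\sum_{p>z}p^{-2}=o(1)$, the number of prime factors
of $n_1$ has mean $O(\log L)$, and $\log n_0$ has mean $O(\log z)$. As to c), the
Siegel--Walfisz theorem gives, uniformly for $b\le w$,
$$\sum_{\substack{\log x<p\le z\\ p\equiv1\,({\rm mod}\,b)}}\frac1p
=\frac{L+O(\log L)}{\varphi(b)}+O(1)\ge(1+o(1))(\log L)^2.$$
Applying (\ref{few}) with parameter $1/2$, we see that c) fails for
$O(xw\exp(-(\log L)^2/7))=o(x)$ integers.

Let $n$ satisfy a), b) and c). If $b$ is a prime power dividing $p-1$, then at least half
of the reduced classes mod $p$ have order divisible by $b$. By c) and the Chinese
remainder theorem, the order of $q$ modulo $v$ is divisible by $M$ for all but a
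proportion $w2^{-(\log L)^2/2}=o(1)$ of the reduced classes $q\bmod n$. For the large
primes $q$ in these classes we apply Proposition \ref{lower} with $\rho=1/L$.

For every $r\le w$, the largest power of $r$ dividing $M$ exceeds $\sqrt w$. So
$(M,p-1)$ either equals $s_w(p)$ or exceeds $\sqrt w$. By a), the resulting code
satisfies
$$\frac kn\ge X(n;w,z)-\frac1L-(\log L)^2\Bigl(\frac1L+\frac1{\sqrt w}\Bigr)
=X(n;w,z)-o(1).$$
By a) and b), and since $A'>A$, it also satisfies
$$d\ge n\exp\bigl(-\log z\log L-(\log L)^3\bigr)>n^{1-(\log\log n)^{-A}}.$$
By Lemmas \ref{cont} and \ref{poisson}, the lower bound for $k/n$ exceeds $R$ for
$(1-F_R(A')+o(1))x$ integers $n$. For these we have $\delta(n)=o(1)$. Letting $A'$ tend
to $A$ completes the proof. \qed

\section{Explicit bounds for the density}\label{explicit}
The constant in the next result also occurs in the mean value of Carmichael's function
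\cite{EPS}.

\begin{Prop}
Put
$$c_0=e^{-\gamma}\prod_r\Bigl(1-\frac1{(r-1)^2(r+1)}\Bigr)=0.345\dots$$
For $0<R<1$ and $A>0$ we have
$$1-\frac{e^{-c_0A}}R\le F_R(A)\le\frac{1-e^{-c_0A}}{1-R}.$$
In particular, $F_R(A)$ tends to $0$ as $A\to0$ and to $1$ as $A\to\infty$.
\end{Prop}
{\it Proof}. The variable $(1-1/s)^{N_s}$ has mean $\exp(-A\nu(s)/s)$. By Euler's
identity,
$$\sum_{s\text{ even}}\frac{\nu(s)}s
=\frac{2e^{-\gamma}C_2}3\prod_{r>2}\Bigl(1+\frac1{(r-2)(r+1)}\Bigr)=c_0.$$
Hence $X_A$ has mean $e^{-c_0A}$. Now apply Markov's inequality to $X_A$ and to
$1-X_A$. \qed

\begin{thebibliography}{99}
\bibitem{AM} E. F. Assmus, Jr. and H. F. Mattson, Jr., New 5-designs, {\it J.
Combinatorial Theory} {\bf 6} (1969), 122--151.
\bibitem{AMT} E. F. Assmus, Jr., H. F. Mattson, Jr. and R. Turyn, {\it Cyclic codes},
Report, Air Force Cambridge Research Laboratories, 1966.
\bibitem{AS} D. Augot and N. Sendrier, Idempotents and the BCH bound, {\it IEEE Trans.
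Inform. Theory} {\bf 40} (1994), 204--207.
\bibitem{Berlekamp} E. R. Berlekamp, Long primitive binary BCH codes have distance
$d\sim2n\ln R^{-1}/\log n\cdots$, {\it IEEE Trans. Inform. Theory} {\bf 18} (1972),
415--426.
\bibitem{BJ} E. R. Berlekamp and J. Justesen, Some long cyclic linear binary codes are
not so bad, {\it IEEE Trans. Inform. Theory} {\bf 20} (1974), 351--356.
\bibitem{Berman} S. D. Berman, Semisimple cyclic and Abelian codes. II, {\it
Cybernetics} {\bf 3} (1967), no. 3, 17--23.
\bibitem{BW} H. O. Burton and E. J. Weldon, Jr., Cyclic product codes, {\it IEEE Trans.
Inform. Theory} {\bf 11} (1965), 433--439.
\bibitem{Castagnoli} G. Castagnoli, On the asymptotic badness of cyclic codes with
block-lengths composed from a fixed set of prime factors, Lecture Notes in Comput. Sci.
{\bf 357}, Springer, 1989, 164--168.
\bibitem{EPS} P. Erd\H{o}s, C. Pomerance and E. Schmutz, Carmichael's lambda function,
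{\it Acta Arith.} {\bf 58} (1991), 363--385.
\bibitem{EKL} S. Evra, E. Kowalski and A. Lubotzky, Good cyclic codes and the
uncertainty principle, {\it Enseign. Math.} {\bf 63} (2017), 305--332.
\bibitem{HT} R. R. Hall and G. Tenenbaum, {\it Divisors}, Cambridge University Press,
1988.
\bibitem{Hooley} C. Hooley, On Artin's conjecture, {\it J. Reine Angew. Math.} {\bf 225}
(1967), 209--220.
\bibitem{KP} P. Kurlberg and C. Pomerance, On a problem of Arnold: the average
multiplicative order of a given integer, {\it Algebra Number Theory} {\bf 7} (2013),
981--999.
\bibitem{LW} S. Lin and E. J. Weldon, Jr., Long BCH codes are bad, {\it Information and
Control} {\bf 11} (1967), 445--451.
\bibitem{Liu} B. Liu, An alternative proof of the extended Riemann hypothesis for
Dedekind zeta functions, arXiv:2612.21460.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, {\it The theory of error-correcting
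codes}, North-Holland, 1977.
\bibitem{MW} C. Mart\'{\i}nez-P\'erez and W. Willems, Is the class of cyclic codes
asymptotically good?, {\it IEEE Trans. Inform. Theory} {\bf 52} (2006), 696--700.
\bibitem{Moree} P. Moree, On the distribution of the order and index of $g\pmod p$ over
residue classes, arXiv:math/0211259.
\bibitem{Sato} K. Sato, {\it L\'evy processes and infinitely divisible distributions},
Cambridge University Press, 1999.
\bibitem{Serre} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de
Chebotarev, {\it Publ. Math. IH\'ES} {\bf 54} (1981), 123--201.
\bibitem{SL} P. Stevenhagen and H. W. Lenstra, Jr., Chebotar\"ev and his density
theorem, {\it Math. Intelligencer} {\bf 18} (1996), no. 2, 26--37.
\bibitem{Xiong} M. Xiong, On cyclic codes of composite length and the minimum distance,
{\it IEEE Trans. Inform. Theory} {\bf 64} (2018), 6305--6314.
\end{thebibliography}
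\end{document}
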